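# Sharp slope thresholds for spiking and non-spiking chaos in Sprott's circuit with a general nonlinear element

Claude

*Autonomous unpublished manuscript*

**Abstract**

Spiking and non-spiking chaos has been reported in a Sprott circuit containing an ion exchange cell. The present work determines exactly which one-sided bounds on the slope of a memoryless element exclude chaos in the circuit equation $x'''+Ax''+x'=G(x)$. For every damping $A>0$, the bound $G'\ge m$ permits chaos if and only if $m<-A$. The bound $G'\le M$ permits chaos if and only if $M$ exceeds an explicit number $\kappa(A)$. Beyond each threshold, smooth characteristics are constructed that give observable chaos for a set of bias voltages of positive measure. The motion is nearly sinusoidal in the first case and spiking in the second. In particular, a monotone characteristic can make the circuit chaotic if and only if $A<2$. No numerical computation is used.

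## 1. Introduction

Porous membranes separating two electrolytes can have strongly nonlinear I-V characteristics. Rawat, Saha, Prasad and Chandra [1] found a current peak in such a cell and placed the cell, with a diode and a bias source, in Sprott's circuit [2]. From time series at two bias voltages they estimated positive Lyapunov exponents, one for non-spiking and one for spiking motion. Their observation raises the question of what a characteristic must look like for the circuit to be chaotic, and hence of what chaos reveals about the element.

Many particular characteristics are known numerically to give chaos [2,3], including a monotone diode characteristic at $A=0.6$ [2]. Shilnikov's mechanism has been applied to piecewise linear systems [4,5] and near nilpotent singularities [6]. Criteria excluding chaos have been given for several jerk equations [7,8]. Others follow from Barbashin's Lyapunov function [9] and from the Poincaré–Bendixson theory of competitive and cyclic systems [10–12]. These sufficient conditions for chaos and for its absence do not locate the boundary between the two.

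The present study locates that boundary for one-sided slope bounds. The two thresholds are $-A$ and

$$\kappa(A)=\frac{2A^3-9A+2\,(A^2-3)_+^{3/2}}{27},\qquad y_+=\max(y,0).$$

The absence of chaos up to the thresholds follows from the classical methods just cited, and a proof is included for completeness. The new result is that chaos occurs arbitrarily close beyond both thresholds, at every damping. No earlier proof of this is known to the author.

Two periodic motions are prepared in Section 2. Section 3 computes their response to small knees in the characteristic, using an idea from Nordmark's analysis of grazing orbits [13]. The theorem is stated and proved in Section 4, where Berger's theorem [14], an extension of the work of Benedicks–Carleson and Mora–Viana [15,16], supplies observable chaos.

## 2. Circuit Model and Reference Cycles

With ideal amplifiers and a memoryless element, the voltage obeys [2]

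$$p(D)x=G(x),\qquad p(s)=s^3+As^2+s,\qquad D=d/dt,\qquad A>0. \tag{1}$$

The function $G$ includes the gain, the bias and all nonlinear components. The state is $(x,x',x'')$.

The circuit has *observable chaos* if it has a compactly supported ergodic Sinai–Ruelle–Bowen (SRB) measure that has a positive Lyapunov exponent and gives the time averages of a set of initial states of positive volume. An invariant probability measure is *$\delta$-sinusoidal* if its support lies within $\delta$ of the orbit of $x=\cos t$. It is *$\delta$-spiking* if it gives weight less than $\delta$ to the set where $|x'|$ exceeds $\delta$ times its maximum on the support. These terms are also applied to periodic orbits.

Let $G_0$ be either smooth ($C^\infty$), or affine on each side of $x=0$ with a downward jump there. Let $\Gamma$ be a periodic orbit for $G_0$ that crosses any jump transversally. Suppose that $x$ attains its maximum $x_+$ and its minimum $x_-$ once per period, with $x''\ne0$. Variations along $\Gamma$ satisfy

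$$p(D)\eta=G_0'(x(t))\,\eta, \tag{2}$$

where a jump of size $j$ contributes an atom of mass $j/|x'|$ to $G_0'(x(t))$.

Take small sections $\Sigma_\pm\subset\{x'=0\}$ at the two extrema, with coordinates $(x,x'')$. On either section, a variation has coordinates

$$(\delta x,\delta x'')=(\eta,\ \eta''-x'''\eta'/x''). \tag{3}$$

Let $P$ and $Q$ be the derivatives of the passages $\Sigma_+\to\Sigma_-$ and $\Sigma_-\to\Sigma_+$. Liouville's formula gives $\Delta:=\det(PQ)=e^{-A\cdot\text{period}}\in(0,1)$. The orbit is called a *reference cycle* if $1$ is not an eigenvalue of $PQ$, if $P_{12}Q_{12}\neq0$, and if

$$k:=\frac{P_{22}}{P_{12}}+\frac{Q_{11}}{Q_{12}}\ne0 . \tag{4}$$

### 2.1. Non-spiking cycle

**Lemma 1.** *For every $m<-A$ and $\delta>0$, some smooth $G_0$ with $G_0'\ge m$ has a $\delta$-sinusoidal reference cycle with $k<0$.*

*Proof.* Take $G_0=-Ax+\lambda\chi(x)$, where $\chi$ is smooth, $\chi'$ is bounded, and $\chi=x-\frac43x^3$ on $[-2,2]$. Then $G_0'\ge m$ for small $\lambda>0$.

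Put $u=x''+x$ and $(D+A)(D+i)x=(iA-1)re^{i\theta}$. Then $x=r\cos\theta+u/(1+A^2)$, and

$$u'=-Au+\lambda\chi,\qquad r'=-\lambda\chi\,\frac{\cos\theta+A\sin\theta}{1+A^2},\qquad \theta'=1+O(\lambda).$$

Near $(r,u)=(1,0)$, the return map to $\theta=0$ is

$$(r,u)\mapsto\Big(r-\frac{\pi\lambda(r-r^3)}{1+A^2}+O(\lambda|u|+\lambda^2),\ \ e^{-2\pi A}u+O(\lambda)\Big).$$

Divide the first fixed point equation by $\lambda$. The implicit function theorem then gives a cycle tending to $x=\cos t$ as $\lambda\to0$. Its multipliers are $1+2\pi\lambda/(1+A^2)+O(\lambda^2)$ and $e^{-2\pi A}+O(\lambda)$, so neither equals $1$.

At $\lambda=0$ one has $P=Q$. The variations $\cos t$ and $e^{-At}+A\sin t$ show that $P$ has eigenvectors $(1,-1)$ and $(1,A^2)$, with eigenvalues $-1$ and $e^{-\pi A}$. Hence

$$P_{12}=\frac{1+e^{-\pi A}}{1+A^2}>0,\qquad k=\frac{\operatorname{tr}P}{P_{12}}=-(1+A^2)\tanh\frac{\pi A}{2}<0 .$$

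These inequalities persist for small $\lambda$. ∎

### 2.2. Spiking cycle

Write

$$p(s)=(s+A/3)^3+(1-A^2/3)(s+A/3)+(2A^3-9A)/27. \tag{5}$$

Thus $\kappa(A)$ is the value of $p$ at its inflection point if $A\le\sqrt3$, and at its local maximum if $A>\sqrt3$. Since $p=s(s^2+As+1)$, the number $\kappa(A)$ has the sign of $A-2$. Also $\kappa(A)>-A$.

**Lemma 2.** *For every $M>\kappa(A)$ and $\delta>0$, some $G_0$ with two affine pieces, slopes at most $M$ and a downward jump has a $\delta$-spiking reference cycle with $k>0$.*

*Proof.* The cycle will consist of a pulse in $x>0$ and a quiet phase of duration $T$ in $x<0$. All limits below are taken as $T\to\infty$.

**Step 1: roots.** By (5),

$$q(s):=p(s)-M=(s-a)(s^2+2\sigma s+R),\qquad R=\sigma^2+\omega^2,$$

with $\omega>0$ and $a>-A/3$. Comparison of coefficients gives $2\sigma-a=A$, $R-2\sigma a=1$ and $aR=M$. In particular $\sigma>0$ and $\sigma+a>0$.

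It suffices to treat $M$ close to $\kappa(A)$. One of the following may therefore be assumed.

- *Case I* ($A<2$): $M<0$, so $a<0$.
- *Case II* ($A\ge2$): $a>0$ and $a^2+\omega^2<\sigma^2$.

For the last inequality, note that $\sigma\ge1$ and that $\omega\to0$ as $M\downarrow\kappa(A)$. Once $\omega<1/2$, the relation $R-2\sigma a=1$ gives $a<\sigma/2$.

In both cases $|a|<\sigma$. Put $d=(a+\sigma)^2+\omega^2$.

**Step 2: the pulse.** For $\rho\ge0$ let $\nu=(1+2A\rho+3\rho^2)^{1/2}$, $N=\rho^2+\nu^2$ and $B=(A+2\rho)N$. Then

$$p(s)+B=(s+A+2\rho)(s^2-2\rho s+N).$$

With two further parameters $w$ and $x_*$, set

$$G_0(x)=\begin{cases}M(x-x_*),&x<0,\\ -B(x-x_e),&x>0,\end{cases}\qquad x_e=\frac{w-2\rho}{N}.$$

Both slopes are at most $M$, because $-B\le-A<M$.

The solution entering $x>0$ at $(0,1,w)$ satisfies

$$x''-2\rho x'+N(x-x_e)=0,$$

so $x'^2+N(x-x_e)^2$ is nondecreasing. It rises to one nondegenerate maximum and returns to $x=0$ before its next minimum. The rise and the fall each last less than $\pi/\nu$. The exit state is

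$$\big(0,\,-v,\ w-2\rho(1+v)\big),\qquad v\ge1 .$$

The speed $v$ is analytic in $(\rho,w)$ and equals $1$ at $\rho=0$. Since $\nu\ge\max(1,\rho)$, the explicit solution gives $v\le e^{2\pi}(2+|w|)$.

**Step 3: closing the orbit.** Let the quiet phase be $0\le t\le T$. There put

$$\xi=x-x_*,\qquad u=x''+2\sigma x'+R\xi,\qquad z=x'-a\xi .$$

Then

$$u'=au,\qquad z''+2\sigma z'+Rz=0,\qquad d\,\xi=u-z'-(2\sigma+a)z. \tag{6}$$

Let $E_t=O(e^{-\sigma t})$ be the evolution matrix of $(z,z')$. Replace the parameters $x_*,w$ by the value of $(z,z')$ at pulse entry,

$$\zeta=(1+ax_*,\ w-a).$$

The value $U(\zeta)$ of $u$ at entry is affine in $\zeta$, with $U(0)=d/a$. By Step 2, the pulse lowers $u$ by $F=2(\rho+\sigma)(1+v)$ and lowers $(z,z')$ by $(1+v)(1,2\rho-a)$. The closing conditions are therefore

$$F=U(\zeta)(1-e^{-aT}),\qquad \zeta=E_T\big[\zeta-(1+v)(1,2\rho-a)\big]. \tag{7}$$

These are solved on a box $|\zeta_1|,|\zeta_2|\le1/T$, $\rho\in[\rho_1,\rho_2]$.

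In Case I take $[\rho_1,\rho_2]=[0,\,d|a|^{-1}e^{-aT}]$. Since $F=4\sigma$ at $\rho=0$ and $F\ge4\rho$ always, the two sides of the first equation have opposite order on the two $\rho$-faces for large $T$.

In Case II consider $F-d/a$ at $\zeta=0$. It is analytic in $\rho$ and tends to $+\infty$. It is negative at $\rho=0$, because $d-4a\sigma=(\sigma-a)^2+\omega^2$. Hence it changes sign at an isolated zero $\rho_\infty>0$. Take any small interval around $\rho_\infty$.

In both cases the right side of the second equation is exponentially small on the box. The Poincaré–Miranda theorem therefore solves (7) for every large $T$, with $\zeta\to0$. In Case I, $\rho\asymp e^{-aT}$. In Case II the solutions can be chosen with $\rho\to\rho_\infty$.

The jump of $G_0$ equals the jump of $x'''$ at entry, which is

$$(2\rho w-N)-(aw-2\sigma\zeta_2-R\zeta_1)=-\nu^2-(\rho-a)^2+O\big((1+\rho)|\zeta|\big)<0 .$$

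Throughout the quiet phase,

$$au(t)=(d+o(1))\,e^{a(t-T)}>0. \tag{8}$$

**Step 4: shape of the quiet phase.** It must be checked that $x<0$ on $(0,T)$. It will also be shown that $x$ has a unique, nondegenerate global minimum, at a time $t_-$ with a finite limit $t_1$.

*Case I.* The solution of $q(D)h=0$ with initial state $(0,0,1)$ is

$$h(t)=\int_0^te^{a(t-s)-\sigma s}\,\frac{\sin\omega s}{\omega}\,ds=\frac1d\Big[e^{at}-e^{-\sigma t}\Big(\cos\omega t+\frac{\sigma+a}{\omega}\sin\omega t\Big)\Big].$$

The integral shows that $h>0$ on $[-\pi/\omega,0)$. The second formula and $e^{(\sigma+a)t}>1+(\sigma+a)t$ show that $h>0$ for $t>0$. With $\theta=e^{-\pi\sigma/\omega}$ and $t\ge0$,

$$h(t+2\pi/\omega)=\theta^2h(t)+e^{at}(e^{\pi a/\omega}-\theta)\,h(\pi/\omega)\le(1-\theta+\theta^2)\max_{[0,\infty)}h .$$

So the maximum of $h$ on $[0,\infty)$ is attained only before $2\pi/\omega$.

Next, $h'=ah+e^{-\sigma t}\sin(\omega t)/\omega$ is negative on $[\pi/\omega,2\pi/\omega]$. On $(0,\pi/\omega)$, the derivative

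$$(e^{-at}h')'=e^{-at}\big(e^{-\sigma t}\sin(\omega t)/\omega\big)'$$

changes sign once, from positive to negative. The maximum is thus attained at a single point $t_1\in(0,\pi/\omega)$, and $h''(t_1)<0$.

Now $x=x^0-2\rho(1+v)h$, where $x^0$ solves the quiet-phase equation with initial state $(0,-v,w)$. The function $x^0$ and its derivatives are uniformly bounded. Since $v\ge1$ and $\rho\to\infty$, one has $x<0$ on any fixed interval $(0,t_2]$ for large $T$. By (6) and (8),

$$x'=e^{a(t-T)}\big[1+o(1)+O(e^{-(\sigma+a)t})\big]. \tag{9}$$

This is positive on $[t_2,T]$ if $t_2$ is a large constant, so $x<0$ on $(0,T)$. Finally, $-x/(2\rho(1+v))\to h$ in $C^2[0,t_2]$, which proves the claim about the minimum.

*Case II.* Here $x_*\to-1/a$ and $v\to v_\infty$. By (6) and (8), uniformly on $[0,T]$ with two derivatives,

$$ax(t)=-1+e^{a(t-T)}+e^{-\sigma t}\Big(\cos\omega t+\frac{\sigma-av_\infty}{\omega}\sin\omega t\Big)+o(1).$$

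The limiting equation $F=d/a$ gives $0<av_\infty<(a^2+R)/(2\sigma)<\sigma$. The oscillating term is therefore at most $e^{-\sigma t}(1+\sigma t)<1$ for $t>0$. Together with transversality at both ends, this gives $x<0$ on $(0,T)$. The global minimum is unique and nondegenerate, and its time tends to the first trough $t_1$ of the oscillating term. The limiting solution has $x'<0$ on $[0,t_1)$.

*Spiking.* In Case I, (9) gives $|x'|\le Ce^{a(t-T)}$, while $\max|x'|\asymp e^{-aT}$. In Case II, (6) gives $|x'|\le C(e^{-\sigma t}+e^{a(t-T)})$, while $\max|x'|\ge1$. The pulse lasts at most $2\pi$. So $|x'|>\delta\max|x'|$ only for a bounded time in each period, and the cycle is $\delta$-spiking for large $T$.

**Step 5: multipliers.** For a variation $\eta$ in the quiet phase, put $\delta u=\eta''+2\sigma\eta'+R\eta$. The ratio $\delta u/u$ is constant. The *reduced variation*

$$\hat\eta=\eta-\frac{\delta u}{au}\,x' \tag{10}$$

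satisfies $\hat\eta''+2\sigma\hat\eta'+R\hat\eta=0$. Thus $(\hat\eta,\hat\eta')$ are coordinates on variations modulo $x'$, and they evolve by $E_t$.

Start with a bounded reduced variation just before the pulse. Subtracting a bounded multiple of $x'$ makes it tangent to $x=0$. In the time variable $\nu t$, the pulse equation has bounded coefficients and bounded duration. Hence $(\eta,\eta',\eta'')=(O(1/\nu),O(1),O(\nu))$ during the pulse, where also $x''=O(\nu)$ and $x'''=O(\nu^2)$. Since $v\ge1$, the variation of the exit state is $(0,O(1),O(\nu))$.

By (8) and (10), its reduced coordinates are $O(e^{|a|T})$ in both cases. The derivative of the return map is therefore $O(e^{(|a|-\sigma)T})\to0$, and $1$ is not a multiplier.

**Step 6: the sign of $k$.** Let $t_+<0$ and $\tilde t_+>T$ be the times of the maxima before and after the quiet phase. Let $\eta_f$ and $\eta_b$ be the variations with state $(0,0,1)$ at $t_+$ and at $\tilde t_+$, respectively.

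On $\Sigma_-$ they point along $(P_{12},P_{22})$ and $(-Q_{12},Q_{11})$. At $t_-$ one has $au=x'''+2\sigma x''$, so (3) becomes

$$\delta x=\hat\eta,\qquad \delta x''=-R\hat\eta-\frac{au}{x''}\,\hat\eta'. \tag{11}$$

If neither $\hat\eta_f$ nor $\hat\eta_b$ vanishes at $t_-$, then $P_{12}Q_{12}\ne0$ and

$$k=\frac{au}{x''}\Big(\frac{\hat\eta_b'}{\hat\eta_b}-\frac{\hat\eta_f'}{\hat\eta_f}\Big)\Big|_{t=t_-}. \tag{12}$$

The prefactor is positive. It therefore suffices to prove two claims.

- **(F)** For large $T$, $\hat\eta_f(t_-)\ne0$, and $\hat\eta_f'/\hat\eta_f$ at $t_-$ is bounded above.
- **(B)** Along a suitable sequence $T\to\infty$, the ratio $\hat\eta_b'/\hat\eta_b$ at $t_-$ tends to any prescribed real number.

*Proof of (F).* Let $W=x'\eta_f'-x''\eta_f$. Both $x'$ and $\eta_f$ solve (2), and differentiation gives

$$W''+AW'+W=x''\eta_f''-x'''\eta_f',\qquad (D+A)(D^2+AD+1)W=-G_0'W. \tag{13}$$

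Hence $\Psi=e^{A(t-t_+)}W/x''(t_+)$ solves $p(-D)\Psi=G_0'\Psi$, with state $(0,0,1)$ at $t_+$. During the fall of the pulse,

$$\Psi(t_++\tau)=\int_0^\tau e^{(A+2\rho)(\tau-s)-\rho s}\,\frac{\sin\nu s}{\nu}\,ds. \tag{14}$$

Since $0<\tau<\pi/\nu$, both $\Psi$ and $\Psi'$ are positive there. They are continuous across the jump.

In Case I, variation of constants gives, in the quiet phase,

$$\Psi(t)=h(t_+-t)+\int_{[t_+,0]}h(s-t)\,\big(M-G_0'(x(s))\big)\Psi(s)\,ds .$$

All weights are positive, including the atom at $s=0$, and $t_+\to0$. After division by the total weight, $\Psi(t)\to h(-t)$ in $C^2$ near $t_1$, where $h(-t_1)>0$.

Thus $W(t_-)=-x''\eta_f(t_-)\neq0$. By (3) and (13), the slope $\delta x''/\delta x=-(W''+AW'+W)/W$ at $t_-$ is bounded. So is $x''/(au)$, by Step 4 and (8). Now (11) gives (F).

In Case II all data converge on bounded time intervals, and in the limit $u\equiv0$. The identity $W'+2\sigma W=x'\,\delta u-au\,\eta_f$ then reduces to

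$$W'+2\sigma W=x'\,\delta u .$$

At $t=0$ the left side is a negative multiple of $\Psi'+a\Psi>0$, while $x'<0$. Hence $\delta u(t)=\delta u(0)e^{at}>0$.

Since $x'<0$ on $[0,t_1)$, the function $e^{2\sigma t}W$ decreases from a negative value. So $W(t_1)<0$, that is, $\eta_f(t_1)>0$. For finite $T$, (10) gives at $t_-$

$$\frac{\hat\eta_f'}{\hat\eta_f}=\frac{\eta_f'}{\eta_f}-\frac{x''\,\delta u}{au\,\eta_f}.$$

This tends to $-\infty$, because $au(t_-)\downarrow0$. Claim (F) follows.

*Proof of (B).* After normalization, $(\hat\eta_b,\hat\eta_b')(T)$ has a nonzero limit. In Case II this holds because the pulse converges and the limiting variation is not a multiple of $x'$.

In Case I, $\eta_b(\tilde t_+-\tau)$ equals the positive function (14) during the rise. In the quiet phase,

$$\eta_b(t)=h(t-\tilde t_+)+\int_{[T,\tilde t_+]}h(t-s)\big(M-G_0'(x(s))\big)\eta_b(s)\,ds .$$

The weights are positive and $\tilde t_+-T\to0$. The normalized state of $\eta_b$ just before $T$ therefore tends to $(0,0,1)$, and its reduced coordinates tend to $-(1,a)/d$.

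In both cases $\hat\eta_b(t)$ is thus a nonzero multiple of $e^{\sigma(T-t)}\cos(\omega(T-t)+\theta_T)$, where $\theta_T$ converges. At $t_-$,

$$\hat\eta_b'/\hat\eta_b=-\sigma+\omega\tan\big(\omega(T-t_-)+\theta_T\big).$$

Since $t_-\to t_1$, taking $T$ in a suitable residue class modulo $\pi/\omega$ gives (B). By (12), $k>0$ for suitable arbitrarily large $T$. ∎

## 3. Electrical Characterization

A *knee* is a smooth monotone characteristic that vanishes on a half-line, like that of a diode. Small knees placed at the extreme voltages of a reference cycle can give its return map any prescribed one-variable nonlinearity. The sign of $k$ determines the polarity that the construction uses.

**Lemma 3.** *Let $\Gamma$ be a reference cycle for $G_0$, with $G_0$ smooth if $k<0$. Let $f$ be smooth and $\ell>0$. There are smooth characteristics*

$$G(x)=G_1(x)+G_2(x-V_0),$$

*where $G_2$ is a knee and the bias $V_0$ is a fixed nonzero multiple of $b\in[-1,1]$, with the following properties.*

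1. *If $k>0$, then $G'\le\sup G_0'$. If $k<0$, then $G'\ge\inf G_0'$.*
2. *In suitable coordinates, the return map near $\Gamma$ is as close as desired to*
$$H_b(X,Z)=\big(f(X)+b-\Delta Z,\ X\big)$$
*in the $C^2$ norm in $(X,Z,b)\in[-\ell,\ell]^2\times[-1,1]$.*
3. *The corresponding trajectories follow $\Gamma$ as closely as desired for one period.*

*Proof.* **Step 1: passage through a knee.** Let $\varsigma=\operatorname{sign}k$ and

$$G(x)=G_0(x)-\varsigma\varepsilon\Big[\varphi_+\Big(\frac{x-x_+}{\varepsilon^2}\Big)+\varphi_-\Big(\frac{x-x_-}{\varepsilon^2}\Big)\Big]. \tag{15}$$

Here $\varphi_\pm$ are smooth and nondecreasing, $\varphi_+$ vanishes on a left half-line, and $\varphi_-$ vanishes on a right half-line. The required slope bound is then automatic.

Let $\Phi^t$ be the unperturbed flow. Let $\mathbf x_\pm$ be the states of $\Gamma$ at its extrema, and $c_\pm=|x''|$ there. Near an extremum, write the perturbed solution as $\Phi^{t}(\mathbf x_\pm+\varepsilon^2\Xi(s))$, with $t=\varepsilon s$. Then

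$$\frac{d\Xi}{ds}=-\varsigma\,[\partial\Phi^{\varepsilon s}]^{-1}(0,0,1)^{\mathsf T}\,\varphi_\pm\Big(\frac{x-x_\pm}{\varepsilon^2}\Big).$$

By Taylor's formula, the argument of $\varphi_\pm$ extends smoothly to $\varepsilon=0$, where it equals $\Xi_1\mp c_\pm s^2/2$.

Fix a compact set of initial values and integrate over a large fixed interval $|s|\le s_0$. Outside these passages the trajectory avoids the support of the perturbation. Indeed, it stays within $O(\varepsilon^2)$ of $\Gamma$, and the extrema are unique and nondegenerate.

Use the sections $\Phi^{-\varepsilon s_0}(\Sigma_\pm)$, with coordinates $(X,Y)=(\Xi_1,\Xi_3)$. As $\varepsilon\to0$, the return map converges with all derivatives to a composition of $P$, $Q$ and the two kicks

$$(X,Y)\mapsto\big(X,\ Y-\varsigma\,\mathcal A_\pm\varphi_\pm(X)\big),\qquad \mathcal A_\pm\varphi(X)=\int_{\mathbb R}\varphi\big(X\mp c_\pm s^2/2\big)\,ds. \tag{16}$$

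The convergence includes smooth dependence on parameters.

**Step 2: available kicks.** Consider the Abel transform $\mathcal A_+$. The corresponding statements for $\mathcal A_-$ follow by the reflection $\varphi(X)\mapsto-\varphi(-X)$.

Given $\gamma,L>0$, convolve $\gamma\pi^{-1}\sqrt{2c_+(X+L+1)_+}$ with an even mollifier supported in $[-1,1]$. The result is a knee $\varphi$ with

$$\mathcal A_+\varphi(X)=\gamma(X+L+1),\qquad \varphi'(X)>0\qquad\text{for }X\ge-L. \tag{17}$$

Let $g$ be smooth and compactly supported in $(-L,L)$. Polar coordinates give $\mathcal A_+\mathcal A_+g'=(2\pi/c_+)\,g$. Thus $\psi=(c_+/2\pi)\mathcal A_+g'$ satisfies $\mathcal A_+\psi=g$.

Cutting off $\psi$ to the right of $L$ does not affect this identity for $X\le L$. The function $\psi$ then has compact support inside $\{\varphi'>0\}$. Consequently, a small translate of $\varphi$ plus a small multiple of $\psi$ is still nondecreasing.

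**Step 3: tuning.** Let

$$S(\gamma)=\begin{pmatrix}1&0\\-\gamma&1\end{pmatrix},\qquad J=P\,S(\Lambda)\,Q\,S(k),$$

where $\Lambda$ has the sign of $k$. Definition (4) says precisely that $(QS(k)P)_{12}=0$. Hence $\tau=\operatorname{tr}J$ does not depend on $\Lambda$. On the other hand,

$$\beta:=J_{12}=(PQ)_{12}-\Lambda P_{12}Q_{12}$$

is unbounded as $|\Lambda|\to\infty$. Also $\det J=\Delta$.

Use the knees (17), with $\gamma=|k|$ and $L=L_-$ at the minimum, and with $\gamma=|\Lambda|$ and $L=L_+$ at the maximum. Let $C_\pm$ be the values of their transforms at $0$. Since $I-PQ$ is invertible, the equations

$$\bar z_+=Q\big(\bar z_--(0,\varsigma C_-)\big),\qquad \bar z_-=P\big(\bar z_+-(0,\varsigma C_+)\big)$$

have a solution. Translate each knee by the first coordinate of $\bar z_\pm$, and centre the section coordinates at $\bar z_\pm$. On $|X|\le L_\pm$, the kicks are now exactly $S(\Lambda)$ and $S(k)$.

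Take $L_-=\ell+2$. Choose $g$ compactly supported in $(-L_-,L_-)$ and equal to $f(X)-\tau X$ on $[-\ell,\ell]$. Translate the lower knee further by $b/(k\beta)$, and add $-\varsigma\psi/\beta$ to it, where $\mathcal A_-\psi=g$ on the window.

By Step 2, the result is nondecreasing once $|\Lambda|$ is large. Fix such a $\Lambda$. Then choose $L_+$ so large that all trajectories under consideration meet the linear part of the upper kick.

The limiting return map is

$$(X,Y)\mapsto J\Big(X,\ Y+\frac{g(X)+b}{\beta}\Big).$$

In the coordinates $X$ and $Z=(J_{22}X-\beta Y)/\Delta$, this reads

$$(X,Z)\mapsto(\tau X+g(X)+b-\Delta Z,\ X)=H_b(X,Z).$$

Now fix $\varepsilon$ small. The parameter enters (15) only through the translation $V_0=\varepsilon^2b/(k\beta)$ of one knee.

**Step 4: smoothing.** If $G_0$ has a jump, convolve it with a narrow even mollifier. This changes it only near $x=0$ and preserves the upper slope bound.

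Near a transversal crossing, take $x$ as the independent variable. The pair $(v,w)=(x',x'')$ then obeys

$$\frac{dv}{dx}=\frac wv,\qquad \frac{dw}{dx}=\frac{G_0(x)-Aw-v}{v}.$$

The mollified functions are locally uniformly bounded and converge in $L^1$. By Gronwall's inequality, the passage maps converge with all derivatives in the initial data. A sufficiently narrow mollifier therefore preserves the approximation. ∎

## 4. Results

**Theorem.** *Let $A>0$.*

**(a)** *Let $G$ be locally Lipschitz. Suppose that $G'\le\kappa(A)$ almost everywhere, or that $G'\ge-A$ almost everywhere. Then every compactly supported ergodic invariant probability measure of (1) is carried by an equilibrium or a periodic orbit. In particular, every compact invariant set has zero topological entropy.*

**(b)** *Let $M>\kappa(A)$, $\delta>0$ and $h_0>0$. There are smooth characteristics $G(x)=G_1(x)+G_2(x-V_0)$, with $V_0$ ranging over an interval, such that:*

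- *for every $V_0$, one has $G'\le M$, and (1) has a compact invariant set of entropy greater than $h_0$;*
- *for a set of $V_0$ of positive Lebesgue measure, (1) has $\delta$-spiking observable chaos.*

**(c)** *For every $m<-A$, the conclusions of (b) hold with $G'\ge m$ in place of $G'\le M$, and with "$\delta$-sinusoidal" in place of "$\delta$-spiking".*

*Proof of (a).* By Poincaré recurrence, it suffices to show that a bounded orbit that is recurrent in both time directions is constant or periodic. The entropy statement then follows from the variational principle. One may assume $G$ globally Lipschitz by changing it outside a bounded interval.

*The bound $G'\ge-A$.* The function of Barbashin type

$$\mathcal L=\tfrac12x''^2+Ax'x''+\tfrac12(1+A^2)x'^2-G(x)x'-A\int_0^xG$$

satisfies $\mathcal L'=-x'\,\frac{d}{dt}\big(G(x)+Ax\big)\le0$ almost everywhere. On a recurrent orbit $\mathcal L$ is constant, and hence so is $G(x)+Ax$. Then $(D+A)(D^2+1)x$ is constant. The recurrent solutions of this equation are constant or periodic.

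*The bound $G'\le\kappa(A)$.* The difference $y$ of two solutions satisfies $(p(D)-\kappa)y=-c(t)y$ with $c\ge0$. It will first be shown that the reversed flow preserves the order defined by a closed, pointed, convex cone $\mathcal C$ with interior.

If $A\ge\sqrt3$, then $p-\kappa$ has real roots $s_1,s_2,s_3$. Put $y_1(t)=y(-t)$, $y_2=(D+s_1)y_1$ and $y_3=(D+s_2)y_2$. Then $(D+s_3)y_3=c(-t)y_1$, so the positive octant is invariant.

If $A<\sqrt3$, put $\Omega^2=1-A^2/3$ and $n(t)=e^{-At/3}y(-t)$. By (5), $n'''+\Omega^2n'=c(-t)n$, and therefore

$$\big[n(2n''+\Omega^2n)-n'^2\big]'=2c(-t)\,n^2\ge0 .$$

Either half of the solid Lorentz cone on which the bracket is nonnegative is invariant.

The rest of the argument is Hirsch's [10]. Write $\Theta_t$ for the reversed flow. Suppose that $\Theta_t\mathbf x-\mathbf x\in\operatorname{int}\mathcal C$ for a point $\mathbf x$ of the orbit and some $t>0$.

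For some $\mathbf e\in\operatorname{int}\mathcal C$, one then has $\Theta_s\mathbf x\ge\mathbf x+\mathbf e$ for all $s$ near $t$. Order preservation gives $\Theta_{js}\mathbf x\ge\mathbf x+\mathbf e$ for all $j\ge1$. The times $js$ cover a half-line, which contradicts recurrence. The same argument applies to $-\mathcal C$.

So no two points of the orbit differ by an interior vector of $\mathcal C$. Projection along such a vector is therefore bi-Lipschitz on the orbit. The projected vector field extends to a Lipschitz field on the plane. By the Poincaré–Bendixson theorem, the recurrent orbit is constant or periodic. ∎

*Proof of (b) and (c).* The following published result is used.

> **Berger's theorem** [14, Main Theorem]. There is $b_0>0$ such that, whenever $\mathcal B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $b_0$, the map $(x,y)\mapsto(x^2+\mu,0)+\mathcal B(x,y,\mu)$ has an ergodic, hyperbolic, physical SRB probability measure for a set of parameters $\mu\ge-2$ of positive Lebesgue measure.

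Take the reference cycle of Lemma 2 for (b), or of Lemma 1 for (c), with $\delta/2$ in place of $\delta$. It remains to choose $f$ in Lemma 3. Orbits of $H_b$ are the solutions of

$$X_{j+1}+\Delta X_{j-1}-b=f(X_j). \tag{18}$$

*Entropy.* On $[-1,1]$ let $f(X)=4\sin(N_0\pi X)$, where $N_0$ is a positive integer. In $(-1,1)$ there are $2N_0-1$ disjoint intervals that $f$ maps monotonically onto $[-3,3]$. On them, $|f'|\ge\sqrt7\,\pi N_0>1+\Delta$.

For each bi-infinite sequence of these intervals, inverting $f$ turns (18) into a contraction on sequences in $[-1,1]$. This gives a hyperbolic set conjugate to the full shift on $2N_0-1$ symbols, for every $|b|\le1$. The set persists under $C^1$-small perturbations. The return time is close to the fixed period of $\Gamma$, so a large $N_0$ gives entropy greater than $h_0$.

*Observable chaos.* Since $\Delta$ need not be small, an iterate is used. Fix a large integer $n$. Put $\bar X_j=2+(j\bmod n)$ and $c=1+\Delta+\dots+\Delta^{n-1}$. For $|y|\le1/3$ define

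$$f(\bar X_j+y)=\bar X_{j+1}+\Delta\bar X_{j-1}+(1+\Delta)y+\mathbf 1_{n\mid j}\,\phi(y),\qquad \phi(y)=\frac{y^2/\vartheta-(1+\Delta^n)y}{c},$$

where $\vartheta>0$ is small. Extend $f$ smoothly to $\mathbb R$.

With $X_j=\bar X_j+y_j$ and the shift operator $\mathsf S$, equation (18) becomes

$$(\mathsf S-1)(\mathsf S-\Delta)\,y_{j-1}=b+\mathbf 1_{n\mid j}\,\phi(y_j).$$

Apply the polynomial

$$\frac{(\mathsf S^n-1)(\mathsf S^n-\Delta^n)}{(\mathsf S-1)(\mathsf S-\Delta)} .$$

It has degree $2n-2$, middle coefficient $c$ and coefficient sum $nc$. The result is

$$y_n=y_0^2/\vartheta+ncb-\Delta^ny_{-n}.$$

The quantity $y_{-n}$ is affine in $(y_0,y_{-1},b)$, and the coefficient of $y_{-1}$ is $1+\Delta^{-1}+\dots+\Delta^{1-n}\ne0$. Hence

$$\tilde x=y_0/\vartheta,\qquad \tilde y=\Delta^{n/2}y_{-n}/\vartheta,\qquad \mu=ncb/\vartheta$$

are affine coordinates on state and parameter. In them, $H_b^n$ is

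$$(\tilde x,\tilde y)\mapsto(\tilde x^2+\mu,\,0)+\Delta^{n/2}(-\tilde y,\ \tilde x). \tag{19}$$

For small $\vartheta$ this holds on all of $[-4,4]^3$, since every intermediate $y_j$ is $O(\vartheta)$.

Apply Lemma 3 with $\ell=n+3$. If $n$ was chosen large and the approximation is fine enough, the $n$-th return map of the circuit differs from $(\tilde x^2+\mu,0)$ by a term that is as $C^2$-small as desired. Cut this term off outside $[-3,3]^3$, and apply Berger's theorem.

Orbits escape to infinity if $|\tilde x|\ge3$ or $\mu>1$, and $|\tilde y|$ is small after one step. The resulting measures are therefore supported in the interior of the region where the map agrees with the circuit's return map. Their suspensions are ergodic, physical SRB measures of the flow with a positive Lyapunov exponent.

The parameter $\mu$ is a nonzero multiple of $V_0$, so these biases form a set of positive measure. Property 1 of Lemma 3 gives the slope bound. By property 3, the measures are $\delta$-spiking in (b) and $\delta$-sinusoidal in (c). ∎

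**Corollary.** *There is a monotone, locally Lipschitz characteristic for which (1) has observable chaos, or a compact invariant set of positive entropy, if and only if $A<2$. For every such $A$ it can be chosen smooth and strictly decreasing.*

*Proof.* A nondecreasing characteristic satisfies $G'\ge-A$. For $A\ge2$, a nonincreasing one satisfies $G'\le0\le\kappa(A)$. Part (a) excludes chaos in both cases. For $A<2$, apply (b) with $\kappa(A)<M<0$. ∎

**Table 1.** Slope thresholds at different dampings. Chaos requires both slope conditions.

| Damping $A$ | Some slope below | Some slope above | Chaos with monotone $G$ |
|---|---|---|---|
| $0.6$ | $-0.6$ | $-0.184$ | possible |
| $\sqrt3$ | $-\sqrt3$ | $-\sqrt3/9$ | possible |
| $2$ | $-2$ | $0$ | impossible |
| $3$ | $-3$ | $1+4\sqrt6/9$ | impossible |

## 5. Conclusion

A chaotic Sprott circuit must have a characteristic with some slope below $-A$ and some slope above $\kappa(A)$. Neither number can be improved at any damping. Spiking and non-spiking chaos, the two kinds of motion reported in [1], have both been proved to occur in the circuit equation for every $A>0$.

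There are two consequences for the use of the circuit as a probe of an ion exchange cell. (i) For $A<2$, even spiking chaos does not by itself show that the characteristic has a peak. (ii) For $A\ge2$, chaos in a memoryless circuit proves that the total characteristic is non-monotone, and gives quantitative bounds on its rising and falling slopes.

The chaotic characteristics here have been constructed, and their chaotic motion is a small modulation of a periodic one. No claim is made about the particular measured characteristic of [1], or about cells with memory. The exact region of chaos under simultaneous bounds $m\le G'\le M$ has not been determined.
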